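\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\gs}{\hat{\mathfrak{g}}[\sigma]}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Rs}{\bar{R}_{\sigma}}
\newcommand{\vac}{\mathbf{1}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Annihilating fields and the PBW filtration]{Annihilating fields and the PBW filtration\\ for twisted affine Lie algebras of type $A$}
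\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borcea proved that the relations of a standard module for an affine Lie algebra are generated by the coefficients of finitely many annihilating fields. We prove a filtered form of his theorem for the twisted affine Lie algebras of type $A$, at every positive integer level. Take the direct sum of all standard modules of that level, each repeated as often as the dimension of its top space. Then the symbols of the annihilating fields generate all relations of the associated PBW-graded module. It follows that in every standard module a relation of length $m$ can be derived from the annihilating fields using terms of length at most $m$ plus an explicit constant. We deduce corresponding results in the untwisted types $A$ and $C$.
\end{abstract}

\maketitle

\section*{Introduction}

Since the work of Lepowsky and Wilson \cite{LW}, bases of standard modules for affine Lie algebras have been constructed by using vertex operator relations to reduce a PBW spanning set. At level $k$ the relevant relations are the coefficients of the field $x_{\theta}(z)^{k+1}$ and of its conjugates. For an affine Lie algebra $\gs$ of any type they span a loop module $\Rs$. Borcea \cite[Theorem 2.13]{Bo}, extending a theorem of Meurman and Primc \cite{MP}, proved that $\Rs M(\Lambda)$ is the maximal submodule $M^{1}(\Lambda)$ of the Verma module $M(\Lambda)$, for every dominant integral weight $\Lambda$ of level $k$.

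This theorem says nothing about the lengths of the monomials involved. A short element of $M^{1}(\Lambda)$ might be obtainable from $\Rs$ only through cancellations among much longer terms. Such cancellations produce leading terms that cannot be read off from the annihilating fields, and they are the main obstacle to constructing bases (cf.~\cite{P}).

Most of what is known about them concerns untwisted vacuum modules. E.~Feigin \cite{F1} conjectured that there the symbols of the annihilating fields generate all relations of the PBW-graded module. In the terminology of \cite{EH}, this says that $L(k\Lambda_{0})$ is classically free. This holds for $\mathfrak{sl}_{2}$ by \cite{MP} and for $\mathfrak{sp}_{2n}$ by a theorem of Linshaw and Song \cite{LS}. Level one is treated in \cite{F2} (see Remark \ref{r:limits}) and, for $\mathfrak{sl}_{n}$, in \cite{Ka}. Monomial bases of all standard modules were obtained from annihilating fields for $A_{1}^{(1)}$ in \cite{MP} and for $C_{l}^{(1)}$ in \cite{PT}. We know of no comparable statement in the literature for a twisted algebra at arbitrary level.

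In this paper we treat all standard modules of $A_{N-1}^{(2)}$, for all $N$ and all levels. We use the realization given by $\sigma(x)=-x^{T}$, and write $V_{\Lambda}$ for the top space of $L(\Lambda)$. The sum $\bigoplus_{\Lambda}L(\Lambda)\otimes V_{\Lambda}^{*}$ over all dominant integral weights of level $k$ is a cyclic module. Our main result (Theorem \ref{t:main}) is that the symbols of $\Rs$ generate all relations of its associated PBW-graded module. No further relations and no initial conditions are needed. From this we obtain the following refinement of Borcea's theorem, valid for every $\Lambda$ and in every realization (Theorem \ref{t:verma}):
$$M^{1}(\Lambda)\cap U_{m}v_{\Lambda}\subset U_{m-1+(l-1)k}\,\Rs v_{\Lambda},\qquad l=\lfloor N/2\rfloor .$$
Here $U_{m}$ is the span of the monomials of length at most $m$. For $A_{2}^{(2)}$, the algebra singled out in \cite{Bo}, the index on the right is $m-1$ and cannot be lowered. We also show that the twisted theorem implies its untwisted counterpart (Theorem \ref{t:untw}).

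The proof degenerates the traceless matrices to the matrices with one vanishing diagonal entry, and then embeds the resulting commutative algebra in an exterior algebra. Comparing a PBW-graded module with an abelian model is an idea of \cite{FFL}, also used in \cite{PT}. Free fields and arc spaces are combined for this purpose in \cite{LS}, and the fermionic realization goes back to \cite{FF}. Injectivity of the embedding rests on the freeness of global Weyl modules, due to Chari and Loktev \cite{CL}. The filtration in Lemma \ref{l:gen} is the one familiar from BGG reciprocity for current algebras \cite{BBCKL}.

The analogue of Theorem \ref{t:main} for arbitrary $(\g,\sigma)$ is false. For $A_{2l}^{(2)}$ we show that it holds exactly when $\sigma$ is conjugate to the diagram automorphism (Theorem \ref{t:only}). We have not decided whether it holds for suitable $\sigma$ when $\g$ is orthogonal, and we do not determine generators of $\gr M^{1}(\Lambda)$ for an individual $\Lambda$.

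\section{Preliminaries and notations}

\subsection{Affine Lie algebras and annihilating fields}\label{s:aff}

Let $\g$ be a finite-dimensional simple complex Lie algebra, with invariant form normalized so that long roots have square length $2$. Let $\sigma$ be an automorphism of order $T$, with eigenspaces $\g_{(j)}$, $j\in\Z_{T}$. Throughout, $k$ is a positive integer.

For $x\in\g$ and $n\in\frac{1}{T}\Z$ we put $x(n)=x_{(nT)}\otimes t^{n}\in\gs$, where $x_{(j)}$ is the component of $x$ in $\g_{(j)}$. We fix a triangular decomposition of $\gs$ in which $x(n)$ is positive for $n>0$. The Verma module with highest weight $\Lambda$, its highest weight vector, its maximal submodule and its irreducible quotient are denoted by $M(\Lambda)$, $v_{\Lambda}$, $M^{1}(\Lambda)$ and $L(\Lambda)$. Let $P_{+}^{k}$ be the finite set of dominant integral weights of level $k$. Let $U=U(\gs)/(c-k)$, and let $U_{m}$ be the span of the products of at most $m$ elements $x(n)$, with $U_{m}=0$ for $m<0$.

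Let $N(k\Lambda_{0})$ be the universal affine vertex operator algebra of level $k$. Every restricted $\gs$-module $M$ of level $k$ is a $\sigma$-twisted $N(k\Lambda_{0})$-module \cite{Li}, and we write $Y^{\sigma}$ for its vertex operators. Let $\OO\subset\g$ be the adjoint orbit of a highest root vector $x_{\theta}$, and put
$$R=U(\g)x_{\theta}(-1)^{k+1}\vac=\text{span}\,\{e(-1)^{k+1}\vac\mid e\in\OO\}.$$
This space generates the maximal ideal $N^{1}(k\Lambda_{0})$. Let $\Rs$ be the span of the coefficients of the fields $Y^{\sigma}(r,z)$, $r\in R$. One has $[\gs,\Rs]\subset\Rs$ by \cite[Theorem 2.1]{Bo}. Hence $\Rs M$ is a submodule, and it equals $U\Rs w$ if $M=Uw$. The quotient $M/\Rs M$ is annihilated by the fields of $N^{1}(k\Lambda_{0})$.

Conjugating $\sigma$, or changing it within its class modulo inner automorphisms, gives another realization of the same affine Lie algebra \cite[Ch.~8]{K}. The standard isomorphisms between realizations preserve $U_{m}$ and the Verma modules. They also preserve $\Rs$, because they only shift the modes of the field of a weight vector in $R$ (see the proof of \cite[Theorem 2.13]{Bo}).

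All Verma modules of level $k$ are quotients of
$$\MM_{\sigma}=U\Big/\sum_{n>0}U\g(n),$$
whose generator we denote by $1_{\sigma}$. For $\Lambda\in P_{+}^{k}$, let $V_{\Lambda}=\Hom(\MM_{\sigma},L(\Lambda))$ be the top space of $L(\Lambda)$. The $V_{\Lambda}$ are pairwise non-isomorphic finite-dimensional irreducible $\g_{(0)}$-modules. Every $\frac1T\Z_{\ge0}$-graded $\sigma$-twisted $L(k\Lambda_{0})$-module is a direct sum of standard modules \cite{Li}. Therefore
\begin{equation}\label{e:sum}
\MM_{\sigma}/\Rs\MM_{\sigma}\cong\bigoplus_{\Lambda\in P_{+}^{k}}L(\Lambda)\otimes V_{\Lambda}^{*},
\end{equation}
and $u1_{\sigma}\in\Rs\MM_{\sigma}$ if and only if $u\in U$ annihilates every $V_{\Lambda}\subset L(\Lambda)$.

We filter $\MM_{\sigma}$ by the spaces $U_{m}1_{\sigma}$. The associated graded space is the symmetric algebra $S_{\sigma}$ on $\bigoplus_{n\le0}\g(n)$. Put $\bar{x}(z)=\sum_{n\le0}x(n)z^{-n-1}$, a series with coefficients in $S_{\sigma}$. For $v=x_{1}(-n_{1}-1)\cdots x_{m}(-n_{m}-1)\vac$, the twisted associator formula expresses $Y^{\sigma}(v,z)$ as a normally ordered product of derivatives of $m$ currents, plus terms with fewer currents. So the coefficients of $Y^{\sigma}(v,z)1_{\sigma}$ lie in $U_{m}1_{\sigma}$, and their symbols in degree $m$ are the coefficients of
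\begin{equation}\label{e:symb}
\prod_{i=1}^{m}\frac{1}{n_{i}!}\Big(\frac{d}{dz}\Big)^{n_{i}}\bar{x}_{i}(z).
\end{equation}
In particular $\gr(\Rs\MM_{\sigma})$ contains the ideal $I_{\sigma}\subset S_{\sigma}$ generated by the coefficients of $\bar{e}(z)^{k+1}$, $e\in\OO$. We call $\sigma$ \emph{strict at level} $k$ if $\gr(\Rs\MM_{\sigma})=I_{\sigma}$. By induction on $m$, this is equivalent to
\begin{equation}\label{e:strict}
\Rs\MM_{\sigma}\cap U_{m}1_{\sigma}=U_{m-k-1}\Rs1_{\sigma}\quad\text{for all }m.
\end{equation}

In the same way, $\gr N(k\Lambda_{0})$ is the symmetric algebra $S$ on $\bigoplus_{n<0}\g(n)$, and $\gr N^{1}(k\Lambda_{0})$ contains the ideal $I$ generated by the coefficients of $\big(\sum_{n<0}e(n)z^{-n-1}\big)^{k+1}$, $e\in\OO$. One calls $L(k\Lambda_{0})$ \emph{classically free} if $\gr N^{1}(k\Lambda_{0})=I$.

\subsection{Weyl modules for current algebras}

Let $V=\C^{n}$ have basis $v_{1},\dots,v_{n}$, let $\fl=\mathfrak{gl}_{n}\otimes\C[\tau]$, and put $E_{ab}^{(j)}=E_{ab}\otimes\tau^{j}$. Let $\fn\subset\fl$ be spanned by the $E_{ab}^{(j)}$ with $a<b$. Put $\D=\C[\tau,\tau^{-1}]/\tau\C[\tau]$, so that $V\otimes\D$ is an $\fl$-module.

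We call an $\fl$-module \emph{polynomial of degree} $m$ if it is a subquotient of a direct sum of copies of $(V\otimes\D)^{\otimes m}$. We always assume $m<n$. The dominant weights of such a module are partitions of $m$. Each of its vectors is killed by all elements of $U(\fl)$ that are homogeneous of sufficiently high degree in $\tau$.

Let $\nu$ be a partition of $m$ with column lengths $\lambda_{1}\ge\dots\ge\lambda_{r}$. Put
$$C=\C[u_{1},\dots,u_{r}],\qquad\delta_{\nu}=\prod_{i\ne j}(u_{i}-u_{j}),\qquad\VV_{\nu}=\textstyle\bigwedge^{\lambda_{1}}V\otimes\dots\otimes\bigwedge^{\lambda_{r}}V\otimes C.$$
Let $x\otimes\tau^{j}$ act on $\VV_{\nu}$ as the sum over $i$ of $u_{i}^{j}$ times the action of $x$ on the $i$-th factor. Let $A_{\nu}\subset C$ be the ring of invariants under permutations of columns of equal length. Let $w_{\nu}$ be the tensor product of the vectors $v_{1}\wedge\dots\wedge v_{\lambda_{i}}$, and let $W_{\nu}=U(\fl)w_{\nu}$.

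\begin{theorem}[\cite{CL,CFK,BCGM}]\label{t:weyl}
{\em (i)} The defining relations of $W_{\nu}$ are
$$\fn w_{\nu}=0,\quad E_{aa}w_{\nu}=\nu_{a}w_{\nu},\quad(E_{a+1,a})^{\nu_{a}-\nu_{a+1}+1}w_{\nu}=0,\quad E_{nn}^{(j)}w_{\nu}=0.$$
{\em (ii)} $W_{\nu}$ is a free $A_{\nu}$-submodule of $\VV_{\nu}$ of finite rank, and its $\nu$-weight space is $A_{\nu}w_{\nu}$. The map $W_{\nu}\otimes_{A_{\nu}}C\to\VV_{\nu}$ is injective and becomes bijective when $\delta_{\nu}$ is inverted.
\end{theorem}

The references state this for the global Weyl modules of $\mathfrak{sl}_{n}\otimes\C[\tau]$. The last relation in (i) only specifies the action of the center of $\fl$.

For a polynomial module $X$, let $X^{\nu}$ be the space of vectors of weight $\nu$ killed by $\fn$. Such vectors satisfy all the relations in (i), the last one because $\nu_{n}=0$. Thus $X^{\nu}=\Hom_{\fl}(W_{\nu},X)$. This is an $A_{\nu}$-module on which $E_{aa}^{(j)}$ acts as $\sum_{\lambda_{i}\ge a}u_{i}^{j}$, and these elements generate $A_{\nu}$. We call $X$ \emph{divisible} if $\delta_{\nu}X^{\nu}=X^{\nu}$ for all $\nu$. Direct sums and direct summands of divisible modules are divisible.

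\section{Main results}

We begin with three lemmas on divisible modules.

\begin{lemma}\label{l:gen}
Let $X$ be divisible, and let $K\subset X$ be a submodule all of whose dominant weights have more than $k$ parts. Then $K$ is contained in the sum of the images of the homomorphisms $\VV_{\nu}\to X$, where $\nu$ runs over the partitions with more than $k$ parts.
\end{lemma}

\begin{proof}
Refine the dominance order to a total order $\prec$ in which the partitions with more than $k$ parts come first. Let $X_{\preceq\nu}$, respectively $X_{\prec\nu}$, be the largest submodule whose dominant weights are all $\preceq\nu$, respectively $\prec\nu$. No Weyl conjugate of $\nu+\alpha$, with $\alpha$ a positive root, is a weight of $X_{\preceq\nu}$. Also, all dominant weights of $W_{\nu}$ are $\preceq\nu$. So the $\nu$-weight space of $X_{\preceq\nu}$ is $X^{\nu}$. We claim that
\begin{equation}\label{e:layer}
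X_{\preceq\nu}=X_{\prec\nu}+U(\fl)X^{\nu}.
\end{equation}

Let $g\mapsto g^{t}$ be the anti-automorphism of $U(\fl)$ given by transposition, and let $\pr$ denote projection to weight $\nu$. Define
$$\kappa:X_{\preceq\nu}\to\Hom_{A_{\nu}}(W_{\nu},X^{\nu}),\qquad\kappa(\xi)(gw_{\nu})=\pr(g^{t}\xi).$$
This is well defined by Theorem \ref{t:weyl}(i) and the remark on weights above. The kernel of $\kappa$ consists of the vectors that generate a submodule without the weight $\nu$, so it is $X_{\prec\nu}$.

Let $\beta$ be the $A_{\nu}$-bilinear form on $W_{\nu}$ given by $\beta(g'w_{\nu},gw_{\nu})w_{\nu}=\pr(g^{t}g'w_{\nu})$. In an $A_{\nu}$-basis of $W_{\nu}$, the composite
$$W_{\nu}\otimes_{A_{\nu}}X^{\nu}\longrightarrow X_{\preceq\nu}\stackrel{\kappa}{\longrightarrow}\Hom_{A_{\nu}}(W_{\nu},X^{\nu})$$
is multiplication by the Gram matrix of $\beta$. At a point where $\delta_{\nu}\ne0$, the fiber of $W_{\nu}$ is a tensor product of irreducible evaluation modules at distinct points. It is therefore irreducible, and $\beta$ is nondegenerate on it. Hence $\det\beta$ divides a power of $\delta_{\nu}$, and so acts surjectively on $X^{\nu}$. By Cramer's rule the composite is surjective, which proves \eqref{e:layer}.

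By \eqref{e:layer}, $K$ lies in the submodule generated by the spaces $X^{\nu}$ for which $\nu$ has more than $k$ parts. Let $\xi\in X^{\nu}$. Choose $p$ with $\delta_{\nu}^{p}\VV_{\nu}\subset W_{\nu}\otimes_{A_{\nu}}C$, and write $\xi=\delta_{\nu}^{p}\xi'$ with $\xi'\in X^{\nu}$. Compose multiplication by $\delta_{\nu}^{p}$, the averaging map $C\to A_{\nu}$, and the map $W_{\nu}\to X$ defined by $\xi'$. This gives a homomorphism $\VV_{\nu}\to X$ that sends $w_{\nu}$ to $\xi$.
\end{proof}

\begin{lemma}\label{l:tensor}
If $X$ is divisible of degree $m-1$, then $X'=X\otimes(V\otimes\D)$ is divisible.
\end{lemma}

\begin{proof}
Fix $\nu$, and write $\xi\in X'^{\nu}$ as $\sum_{a}\xi_{a}\otimes v_{a}$ with $\xi_{a}\in X\otimes\D$. Let $F_{a}$ be the $A_{\nu}$-submodule defined by $\xi_{b}=0$ for all $b>a$. It suffices to show that $\delta_{\nu}$ is surjective on each $F_{a}/F_{a-1}$. The map $\xi\mapsto\xi_{a}$ embeds this quotient in $X^{\mu}\otimes\D$, where $\mu$ is obtained from $\nu$ by lowering $\nu_{a}$ by one. So we may assume that $\mu$ is a partition.

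Let $i$ be the column that loses a box, and put $B=A_{\mu}[u_{i}]\subset C$. This is the ring of invariants of a group of permutations of the variables, and it contains $A_{\nu}$. The map $A_{\mu}[\tau]\to B$, $\tau\mapsto u_{i}$, has kernel $(q)$. Here $q=0$ if $a=1$. If $a>1$, then $q=\prod(\tau-u_{j})$, the product being over the columns of $\mu$ of length $a-1$. Let $Z$ be the kernel of $q$ on $X^{\mu}\otimes\D$. It is a $B$-module. We shall show that $F_{a}/F_{a-1}\cong Z$ and that $\delta_{\nu}Z=Z$.

\emph{Step 1: $\xi_{a}\in Z$ for $\xi\in F_{a}$.} Assume $a>1$ and let $\rho=\deg q$. The series
$$Q(y)=\exp\Big(-\sum_{j\ge1}\big(E_{a-1,a-1}^{(j)}-E_{aa}^{(j)}\big)y^{j}/j\Big)$$
acts on $X'^{\nu}$ as a polynomial of degree $\rho-1$, since $\nu$ has $\rho-1$ columns of length $a-1$. On the component $\xi_{a}$ it acts as $(1-\tau y)^{-1}\prod(1-u_{j}y)$, with $j$ ranging as in $q$. The coefficient of $y^{\rho}$ gives $q\xi_{a}=0$. Moreover, $E_{bb}^{(j)}$ acts on $\xi_{a}$ by its action on $X^{\mu}$, plus $\tau^{j}$ if $b=a$. So $\xi\mapsto\xi_{a}$ is $A_{\nu}$-linear.

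\emph{Step 2: $\delta_{\nu}Z=Z$.} Write elements of $X^{\mu}\otimes\D$ as $\sum_{j\ge0}\zeta_{j}\tau^{-j}$, so that $\tau$ acts by the shift $\zeta_{j}\mapsto\zeta_{j+1}$. Let $f\in A_{\mu}[\tau]$ be homogeneous and monic in $\tau$. The equation $f\zeta=\zeta'$ is a linear recurrence, which can be solved for arbitrary $\zeta_{0},\dots,\zeta_{\deg f-1}$. The solution has finite support, because every vector is killed by the elements of $A_{\mu}$ of high degree.

If $a>1$, it follows that $Z\cong(X^{\mu})^{\oplus\rho}$ as an $A_{\mu}$-module, and we have $\delta_{\nu}=\delta_{\mu}$. If $a=1$, then $Z=X^{\mu}\otimes\D$ and $\delta_{\nu}=\pm\delta_{\mu}\prod_{j\ne i}(\tau-u_{j})^{2}$. In both cases $\delta_{\nu}$ is surjective on $Z$.

\emph{Step 3: the map $F_{a}\to Z$ is onto.} Let $P=(W_{\mu}\otimes_{A_{\mu}}B)\otimes V$, where $x\otimes\tau^{j}$ acts on the last factor as $u_{i}^{j}x$. Any $\zeta\in Z$ defines a map $W_{\mu}\otimes_{A_{\mu}}B\to X\otimes\D$ which sends $w_{\mu}\otimes1$ to $\zeta$, commutes with the action of $\fl$ on the first factors, and intertwines $u_{i}$ with $\tau$. Tensoring with $V$ gives a homomorphism $\phi_{\zeta}:P\to X'$.

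Apply the comultiplication $\bigwedge^{a}V\to\bigwedge^{a-1}V\otimes V$ to the $i$-th factor of $w_{\nu}$. By Theorem \ref{t:weyl}(ii), the result is an $\fn$-invariant vector of weight $\nu$ in $P\otimes_{B}C[\delta_{\nu}^{-1}]$. It equals $w_{\mu}\otimes v_{a}$ plus terms involving $v_{b}$ with $b<a$. Multiply it by a suitable power $\delta_{\nu}^{p}$ and apply the averaging map $C\to B$. We get an $\fn$-invariant vector of $P$ whose last nonzero component is $\delta_{\nu}^{p}w_{\mu}\otimes v_{a}$. Its image under $\phi_{\zeta}$ lies in $F_{a}$ and maps to $\delta_{\nu}^{p}\zeta$. So the image of $F_{a}$ contains $\delta_{\nu}^{p}Z=Z$.
\end{proof}

Let $\mathcal{A}$ be the algebra of polynomial functions on the space of $n\times n$ matrices $h(s)$ over $\C[[s]]$ with $h(s)^{T}=h(-s)$. It is generated by the coefficients of the series $h_{pq}(s)=h_{qp}(-s)$. We let $\fl$ act by the derivations
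$$E_{ab}^{(j)}h_{pq}(s)=\delta_{bp}\,s^{j}h_{aq}(s)+\delta_{bq}\,(-s)^{j}h_{pa}(s),$$
which come from the substitutions $h(s)\mapsto g(s)h(s)g(-s)^{T}$. The generators span a submodule of $S^{2}(V\otimes\D)$, so the homogeneous components of $\mathcal{A}$ are polynomial modules.

\begin{lemma}\label{l:herm}
The homogeneous components of $\mathcal{A}$ are divisible.
\end{lemma}

\begin{proof}
The elements of $\mathcal{A}^{\nu}$ are invariant under lower unitriangular $g(s)$. Let $D_{a}(s)$ be the leading principal minor of $h(s)$ of size $a$. If all $D_{a}(0)$ are nonzero, Gaussian elimination gives $h(s)=g(s)g(-s)^{T}$ with $g(s)$ lower triangular. Hence $f\in\mathcal{A}^{\nu}$ is determined by its restriction to the orbit of the identity matrix under diagonal $g(s)$, and therefore by the numbers $(af)(1)$, $a\in A_{\nu}$. Thus the graded dual of $\mathcal{A}^{\nu}$ is a cyclic module $A_{\nu}/J$, generated by evaluation at $1$.

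The identity matrix is fixed by the diagonal matrices with entries $\pm1$, and by $E_{aa}^{(j)}$ for odd $j$. So $\mathcal{A}^{\nu}=0$ unless all parts of $\nu$ are even, that is, unless $\lambda_{2i-1}=\lambda_{2i}$ for all $i$. In that case $J$ contains the ideal $J_{0}$ generated by the odd power sums in each set of columns of equal length. This ideal is also generated by the odd elementary symmetric functions in these sets. It is therefore the kernel of restriction to the subspace defined by $u_{2i}=-u_{2i-1}$ for all $i$.

The coefficients of $\prod_{i}D_{\lambda_{2i}}(s_{i})$ lie in $\mathcal{A}^{\nu}$, and $A_{\nu}$ acts on this series by evaluation at $(s_{1},-s_{1},s_{2},-s_{2},\dots)$. Hence $J=J_{0}$. Now $A_{\nu}/J_{0}$ is a domain in which $\delta_{\nu}\ne0$. So $\delta_{\nu}$ is injective on the graded dual of $\mathcal{A}^{\nu}$, and therefore surjective on $\mathcal{A}^{\nu}$.
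\end{proof}

We now describe the commutative model. Let $\mathcal{S}$ be the polynomial algebra generated by the coefficients of power series $y_{pq}(s)$, $0\le p,q\le N-1$, subject only to $y_{pq}(s)=-y_{qp}(-s)$. Let $\mathcal{E}$ be the exterior algebra on the coefficients of power series $\psi_{pi}(s)$, $1\le i\le k$. Define an algebra homomorphism
$$\Theta:\mathcal{S}\to\mathcal{E},\qquad y_{pq}(s)\mapsto\sum_{i=1}^{k}\psi_{pi}(s)\psi_{qi}(-s).$$
For an $N\times N$ matrix $x$ put $y(x;s)=\sum x_{pq}y_{pq}(s)$. If $\fa$ is a space of matrices closed under transposition, let $\mathcal{S}(\fa)$ be the subalgebra generated by the coefficients of $y(x;s)$, $x\in\fa$. Let $I(\fa)\subset\mathcal{S}(\fa)$ be the ideal generated by the coefficients of $y(x;s)^{k+1}$ for $x\in\fa$ of rank one. For such $x$, the series $\Theta y(x;s)$ is a sum of $k$ commuting series of square zero. Hence $\Theta I(\fa)=0$.

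\begin{proposition}\label{p:corner}
Let $\fa_{0}=\{x\mid x_{00}=0\}$. The kernel of $\Theta$ on $\mathcal{S}(\fa_{0})$ is $I(\fa_{0})$.
\end{proposition}

\begin{proof}
A matrix of rank one in $\fa_{0}$ has vanishing $0$-th row or vanishing $0$-th column, and $y(x^{T};s)=-y(x;-s)$. By polarization, $I(\fa_{0})$ is therefore generated by the coefficients of
$$\sum_{w\in S_{k+1}}y_{p_{w(1)}q_{1}}(s)\cdots y_{p_{w(k+1)}q_{k+1}}(s),\qquad p_{j}\ge1,\ q_{j}\ge0.$$
The algebras $\mathcal{S}(\fa_{0})$ and $\mathcal{E}$, the map $\Theta$ and this ideal are all built by tensor operations from the vector space spanned by the nonzero indices. So $\ker\Theta/I(\fa_{0})$ is a direct sum of Schur functors of that space. To prove that its part of degree $m$ vanishes, we may evaluate it on a purely odd space of dimension $n>\max(m,k)$, since no Schur functor of degree $m$ vanishes there.

After this change of parity, the $y_{pq}$ with $p,q\ge1$ become the even series $h_{pq}(s)=h_{qp}(-s)$, and the $y_{p0}$ become odd series $h_{p0}(s)$. Thus $\mathcal{S}(\fa_{0})$ becomes $\mathcal{A}\otimes\bigwedge(V\otimes\D)$. The $\psi_{pi}$ with $p\ge1$ become even, the $\psi_{0i}$ stay odd, and the generators of the ideal become the coefficients of
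\begin{equation}\label{e:det}
\sum_{w\in S_{k+1}}\text{sgn}(w)\,h_{p_{w(1)}q_{1}}(s)\cdots h_{p_{w(k+1)}q_{k+1}}(s).
\end{equation}
Let $X$, $K$ and $K_{0}$ be the parts of degree $m$ in $V$ of this algebra, of the kernel of $\Theta$, and of the ideal. They are $\fl$-modules. By Lemmas \ref{l:tensor} and \ref{l:herm}, $X$ is divisible. We must show that $K\subset K_{0}$.

Suppose first that $f\in K$ involves only the indices $0,1,\dots,k$. Specialize $(\psi_{pi}(s))_{1\le p,i\le k}$ to an invertible matrix $g(s)$ over $\C[[s]]$. The substitution $h_{p0}(s)\mapsto\sum_{i}g_{pi}(s)\psi_{0i}(-s)$ is then an isomorphism of exterior algebras. So the coefficients of $f$, viewed as a polynomial in the odd variables, vanish at $g(s)g(-s)^{T}$. Such matrices are dense, as we saw in the proof of Lemma \ref{l:herm}, and hence $f=0$. Thus every dominant weight of $K$ has more than $k$ parts.

By Lemma \ref{l:gen}, it remains to show that a homomorphism $\Phi:\VV_{\nu}\to X$ with $\lambda_{1}>k$ takes values in $K_{0}$. The module $\VV_{\nu}$ is generated by
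$$\omega=(v_{1}\wedge\dots\wedge v_{\lambda_{1}})\otimes(v_{\lambda_{1}+1}\wedge\dots\wedge v_{\lambda_{1}+\lambda_{2}})\otimes\cdots,$$
because the $E_{pp}^{(j)}$ produce $C\omega$ and $v_{1}\otimes\dots\otimes v_{m}$ generates the $\mathfrak{gl}_{n}$-module $V^{\otimes m}$. The vector $\xi=\Phi(\omega)$ has weight $(1^{m})$. It is alternating under permutations of the indices $1,\dots,k+1$, and it is killed by $E_{pp}^{(1)}-E_{qq}^{(1)}$ for $p,q\le k+1$.

The weight space of weight $(1^{m})$ is a direct sum of subspaces $X_{\Gamma}$, indexed by the partial matchings $\Gamma$ of $\{1,\dots,m\}$. Once the edges are oriented, a basis of $X_{\Gamma}$ is given by the coefficients of
\begin{equation}\label{e:match}
\prod_{(p,q)\in\Gamma}h_{pq}(s_{p})\prod_{p\text{ unmatched}}h_{p0}(s_{p}),
\end{equation}
where the $s_{p}$ are independent variables. The operators $E_{pp}^{(1)}$ preserve each $X_{\Gamma}$. So each component $\xi_{\Gamma}$ is also killed by the differences above.

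Suppose that $\Gamma$ has an edge $(p,q)$ with $p,q\le k+1$. The operator $E_{pp}^{(1)}-E_{qq}^{(1)}$ multiplies \eqref{e:match} by $2s_{p}$, so $\xi_{\Gamma}$ involves only the constant term of $h_{pq}(s_{p})$. That term is symmetric in $p$ and $q$, whereas $\xi$ is alternating. Hence $\xi_{\Gamma}=0$.

For any other $\Gamma$, orient the edges so that none of $1,\dots,k+1$ occurs as a second index. Then $\xi_{\Gamma}$ is a linear combination of coefficients of \eqref{e:match} restricted to $s_{1}=\dots=s_{k+1}$. Alternating this restricted series over $S_{k+1}$ gives a multiple of a series \eqref{e:det}. Since $\xi$ equals its own alternation, $\xi\in K_{0}$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{t:main}
Let $\g=\mathfrak{sl}_{N}$, $N\ge2$, and $\sigma(x)=-x^{T}$. Then $\sigma$ is strict at every level $k\ge1$. That is, \eqref{e:strict} holds, and
$$\gr\bigoplus_{\Lambda\in P_{+}^{k}}L(\Lambda)\otimes V_{\Lambda}^{*}\;\cong\;S_{\sigma}/I_{\sigma}.$$
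\end{theorem}

\begin{proof}
Put $s=z^{1/2}$ and identify $z\bar{x}(z)$ with $y(x;s)$. Then $S_{\sigma}=\mathcal{S}(\g)$. Since $\OO$ is the set of traceless matrices of rank one, $I_{\sigma}=I(\g)$. We first show that
\begin{equation}\label{e:ker}
\ker(\Theta|_{S_{\sigma}})=I_{\sigma}.
\end{equation}

Let $\fa_{\epsilon}=\{x\mid x_{00}+\epsilon\sum_{p\ge1}x_{pp}=0\}$. The map $x\mapsto x-\epsilon\,\text{tr}(x)E_{00}$ identifies $\fa_{0}$ with $\fa_{\epsilon}$, and hence $\mathcal{S}(\fa_{0})$ with $\mathcal{S}(\fa_{\epsilon})$. Fix the polynomial degree and the degree in $s$, so that all spaces become finite-dimensional. The rank of $\Theta$ on $\mathcal{S}(\fa_{\epsilon})$ for generic $\epsilon$ is at least its rank at $\epsilon=0$.

The ideal $I(\fa_{0})$ is already generated by the relations coming from the matrices $(a_{p}b_{q})$ with $a_{0}=0$ and $b_{0}\ne0$. Such a matrix deforms to a matrix of rank one in $\fa_{\epsilon}$ if we put $a_{0}=-\epsilon b_{0}^{-1}\sum_{p\ge1}a_{p}b_{p}$. So $\dim I(\fa_{\epsilon})\ge\dim I(\fa_{0})$ for generic $\epsilon$.

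Since $\Theta I(\fa_{\epsilon})=0$, these two inequalities and Proposition \ref{p:corner} show that the kernel of $\Theta$ on $\mathcal{S}(\fa_{\epsilon})$ is $I(\fa_{\epsilon})$ for generic $\epsilon$. Rescaling the index $0$ is compatible with $\Theta$ and carries any $\fa_{\epsilon}$ with $\epsilon\ne0$ to $\fa_{1}=\g$. This proves \eqref{e:ker}.

Next consider the vertex superalgebra of $Nk$ pairs of charged free fermions $\varphi_{pi},\varphi_{pi}^{*}$. The currents $\sum x_{pq}:\!\varphi_{pi}(z)\varphi_{qi}^{*}(z)\!:$, $x\in\g$, define a homomorphism from $N(k\Lambda_{0})$ to this algebra. It kills $R$, because the current of $x_{\theta}$ is a sum of $k$ commuting fields of square zero. The involution exchanging $\varphi_{pi}$ and $\varphi_{pi}^{*}$ extends $\sigma$. On a module twisted by this involution,
$$s\varphi_{pi}(z)=\gamma_{pi}(s),\qquad s\varphi_{pi}^{*}(z)=-\gamma_{pi}(-s),\qquad\gamma_{pi}(s)=\sum_{j\in\Z}\gamma_{pi}[j]s^{-j}.$$
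The $\gamma_{pi}[j]$ generate a Clifford algebra in which $\gamma_{pi}[j]$ is paired only with $\gamma_{pi}[-j]$. Up to a scalar term, $zx(z)$ acts as $-\sum x_{pq}:\!\gamma_{pi}(s)\gamma_{qi}(-s)\!:$ (cf.~\cite{FF,Li}).

Let $\mathcal{F}$ be the twisted module obtained by dividing the Clifford algebra by the left ideal generated by the $\gamma_{pi}[j]$ with $j>0$. Filter it by the number of factors, so that $\gr\mathcal{F}=\mathcal{E}$. Its generator is killed by $\g(n)$ for $n>0$. We thus get a homomorphism $\MM_{\sigma}\to\mathcal{F}$ which kills $\Rs\MM_{\sigma}$ and maps $U_{m}1_{\sigma}$ into filtration degree $2m$. The induced map on symbols of degree $m$ is $(-1)^{m}\Theta$. By \eqref{e:ker}, $\gr(\Rs\MM_{\sigma})\subset I_{\sigma}$. The opposite inclusion always holds, and the last assertion follows from \eqref{e:sum}.
\end{proof}

In particular, any set of ordered monomials that is a basis of the commutative algebra $S_{\sigma}/I_{\sigma}$ gives a basis of the sum \eqref{e:sum}.

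The next two propositions hold for every simple $\g$. They carry the theorem over to the untwisted case.

\begin{proposition}\label{p:local}
If some automorphism $\sigma$ of $\g$ is strict at level $k$, then $L(k\Lambda_{0})$ is classically free.
\end{proposition}

\begin{proof}
Let $v\in N^{1}(k\Lambda_{0})$ have symbol $\bar{v}\in S$ of degree $m$. Let $\bar{v}(z)$ be the corresponding combination of the series \eqref{e:symb}. The coefficients of $Y^{\sigma}(v,z)1_{\sigma}$ lie in $\Rs\MM_{\sigma}$, so those of $\bar{v}(z)$ lie in $I_{\sigma}$. We must show that every graded linear form $f$ on $S$ of degree $m$ that kills $I$ also kills $\bar{v}$.

Evaluating on products of generating series identifies $f$ with a symmetric polynomial $f(z_{1},\dots,z_{m})$ with values in $(\g^{*})^{\otimes m}$. It kills $I$ if and only if it vanishes on $e^{\otimes(k+1)}\otimes\g^{\otimes(m-k-1)}$, $e\in\OO$, whenever $z_{1}=\dots=z_{k+1}$. Similarly, put $z_{i}=s_{i}^{T}$. Evaluation on $\prod z_{i}\bar{x}_{i}(z_{i})$ identifies the forms on $S_{\sigma}$ with the symmetric polynomials $F(s_{1},\dots,s_{m})$ that are invariant under $\Z_{T}^{m}$. Here the $i$-th copy of $\Z_{T}$ rotates $s_{i}$ and acts through $\sigma$ on the $i$-th tensor factor. The form $F$ kills $I_{\sigma}$ if and only if the same vanishing holds whenever $s_{1}=\dots=s_{k+1}$.

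Choose a symmetric polynomial $\chi$ divisible by $\prod_{i\ne j}(s_{i}^{T}-s_{j}^{T})/(s_{i}-s_{j})$, which equals $1$ to high order at $(1,\dots,1)$ and vanishes to high order at the other points with all $s_{i}^{T}=1$. This is possible by the Chinese remainder theorem, since the product is nonzero at $(1,\dots,1)$. Put
$$F=\sum_{g\in\Z_{T}^{m}}g\cdot\big(\chi\,z_{1}\cdots z_{m}\,f(z_{1}-1,\dots,z_{m}-1)\big).$$
Each term satisfies the vanishing condition. If $g_{1}=\dots=g_{k+1}$, this follows from the condition on $f$ and from $\sigma\OO=\OO$. Otherwise it follows from the choice of $\chi$. So $F$ kills $I_{\sigma}$, and $\langle F,\bar{v}(z)\rangle=0$.

On the other hand, $F/z_{1}\cdots z_{m}$ agrees with $f(z_{1}-1,\dots,z_{m}-1)$ to high order at $s_{1}=\dots=s_{m}=1$. By \eqref{e:symb}, the value of the Laurent polynomial $\langle F,\bar{v}(z)\rangle$ at $z^{1/T}=1$ is $\langle f,\bar{v}\rangle$. Hence $\langle f,\bar{v}\rangle=0$.
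\end{proof}

\begin{proposition}\label{p:closed}
If $L(k\Lambda_{0})$ is classically free, then $\mathrm{id}_{\g}$ is strict at level $k$.
\end{proposition}

\begin{proof}
Let $b$ be an indeterminate and $P=t+b$. Define a Lie algebra over $\C[b]$ by giving $\g\otimes\C[b][t,t^{-1}]\oplus\C[b]c$ the bracket
$$[x\otimes f,y\otimes g]=[x,y]\otimes Pfg+\langle x,y\rangle\,\text{Res}_{t=0}\big(Pg\,d(Pf)\big)c.$$
Let $M$ be its module of level $k$ induced from the trivial module for $\g\otimes\C[b][t]$. It is free over $\C[b]$, and $\gr M=S[b]$. For $e\in\OO$ the elements $e\otimes t^{n}$ commute. Let $J\subset M$ be the submodule generated by the coefficients of $\big(\sum_{n}(e\otimes t^{n})z^{-n-1}\big)^{k+1}1$, $e\in\OO$. Choose a set $\mathcal{B}$ of ordered monomials that is a basis of $S/I$. Since $\gr J\supset I[b]$, it spans $M/J$ over $\C[b]$.

Specialize $b$ to a complex number and apply $x\otimes f\mapsto x\otimes Pf$. After $t$-adic completion this is an isomorphism with the usual affine Lie algebra. It multiplies the field of $e$ by $z+b$, which is invertible in $\C((z))$.

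For $b\ne0$ it identifies $M$ with $N(k\Lambda_{0})$, and $M/J$ with $L(k\Lambda_{0})$. It preserves the PBW filtration and the ideal $I$. So by hypothesis $\mathcal{B}$ is linearly independent in each of these specializations of $M/J$. It follows that $\mathcal{B}$ is a $\C[b]$-basis of $M/J$, and hence a basis of the specialization at $b=0$.

For $b=0$ the isomorphism identifies $M$ with $\MM_{\mathrm{id}}$, the quotient $M/J$ with \eqref{e:sum}, and $I$ with $I_{\mathrm{id}}$. The linear independence of $\mathcal{B}$ now says that $\mathrm{id}_{\g}$ is strict.
\end{proof}

\begin{theorem}\label{t:untw}
If $\g$ is of type $A$ or $C$, then $\mathrm{id}_{\g}$ is strict at every level $k\ge1$.
\end{theorem}

\begin{proof}
In type $A$, $L(k\Lambda_{0})$ is classically free by Theorem \ref{t:main} and Proposition \ref{p:local}. In type $C$ this is proved in \cite{LS}. Now apply Proposition \ref{p:closed}.
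\end{proof}

We return to Verma modules and to arbitrary automorphisms.

\begin{theorem}\label{t:verma}
Let $\g$ be of type $A$ or $C$, let $\sigma$ be any automorphism of finite order, and let $k\ge1$. There is an integer $d$ such that
$$M^{1}(\Lambda)\cap U_{m}v_{\Lambda}\subset U_{m+d-k-1}\,\Rs v_{\Lambda}\qquad\text{for all }\Lambda\in P_{+}^{k}\text{ and all }m.$$
If $\gs$ is of type $A_{2l}^{(2)}$ or $A_{2l-1}^{(2)}$, one may take $d=lk$. For $A_{2}^{(2)}$ no smaller value is possible.
\end{theorem}

\begin{proof}
By \S\ref{s:aff} we may change the realization. So we may assume that $\sigma$ is the identity or the involution of Theorem \ref{t:main}, and then \eqref{e:strict} holds. The algebra $U(\g_{(0)})$ maps onto the finite-dimensional algebra $\bigoplus_{\Lambda}\End V_{\Lambda}$. Let $d$ be the least integer for which the elements of length at most $d$ already do so.

Given $\Lambda$, choose $\pi\in U(\g_{(0)})$ of weight zero and length at most $d$ that acts as the projection onto the highest weight line of $V_{\Lambda}$, and as zero on the other top spaces. Let $u\in U_{m}$ satisfy $uv_{\Lambda}\in M^{1}(\Lambda)$. Then $u\pi$ kills all top spaces, so
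$$u\pi1_{\sigma}\in\Rs\MM_{\sigma}\cap U_{m+d}1_{\sigma}=U_{m+d-k-1}\Rs1_{\sigma}.$$
Apply the homomorphism $\MM_{\sigma}\to M(\Lambda)$. Since $\pi v_{\Lambda}=v_{\Lambda}$, we obtain the stated inclusion.

In the twisted case, $\bigoplus\End V_{\Lambda}$ is the part of \eqref{e:sum} generated by $\g_{(0)}$. By Theorem \ref{t:main} and \eqref{e:ker}, $\Theta$ embeds its associated graded algebra in the algebra generated by the elements $\psi_{pi}(0)\psi_{qi}(0)$. That algebra is $(\bigwedge^{\mathrm{even}}\C^{N})^{\otimes k}$, whose top degree is $2k\lfloor N/2\rfloor$. Hence $d\le lk$.

Finally, for $A_{2}^{(2)}$ there are at each level a weight $\Lambda$ and an index $i$ with $\Lambda(h_{i})=0$. Then $f_{i}v_{\Lambda}$ is a nonzero element of $M^{1}(\Lambda)\cap U_{1}v_{\Lambda}$, which forces $d\ge k$.
\end{proof}

Taking the union over $m$ recovers the inclusion $M^{1}(\Lambda)\subset\Rs M(\Lambda)$ of \cite[Theorem 2.13]{Bo} for these algebras. Unlike Theorem \ref{t:verma}, strictness does depend on the realization.

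\begin{theorem}\label{t:only}
An outer automorphism $\sigma$ of $\mathfrak{sl}_{2l+1}$ of finite order is strict at level $k$ if and only if it is conjugate to the diagram automorphism.
\end{theorem}

\begin{proof}
The diagram automorphism is conjugate to $x\mapsto-x^{T}$, so it is strict by Theorem \ref{t:main}.

Number the simple roots as in \cite{Bo}, so that $\alpha_{0}$ is the longest one and $c=2h_{0}+\dots+2h_{l-1}+h_{l}$. By \cite[Theorem 8.6]{K}, any other $\sigma$ is conjugate to an automorphism of type $(s_{0},\dots,s_{l})$ with $s_{i}>0$ for some $i\ge1$. The nodes $0,\dots,i-1$ generate a subalgebra $\mathfrak{c}\cong\mathfrak{sp}_{2i}$, which commutes with the subalgebra $\mathfrak{c}'$ generated by the nodes $i+1,\dots,l$.

For $\Lambda\in P_{+}^{k}$, the space $V_{\Lambda}$ lies in the $(\mathfrak{c}\oplus\mathfrak{c}')$-submodule of $L(\Lambda)$ generated by the highest weight vector. The eigenvalues of $h_{0}$ on this submodule are at most $\Lambda(h_{0}+\dots+h_{i-1})\le k/2$. Hence $f_{0}^{\lfloor k/2\rfloor+1}$ kills every $V_{\Lambda}$. This gives a nonzero element of $\Rs\MM_{\sigma}\cap U_{k}1_{\sigma}$, contrary to \eqref{e:strict}.
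\end{proof}

\begin{remark}\label{r:limits}
Some restriction on $\g$ is also needed. For $\g=E_{8}$ and $k=1$ the only top space in the homogeneous realization is trivial, so $\g(0)1_{\mathrm{id}}\subset\bar{R}_{\mathrm{id}}\MM_{\mathrm{id}}$ and the identity is not strict. This is the discrepancy between Zhu's algebra and the $C_{2}$-algebra found by Gaberdiel and Gannon \cite{GG}; see also \cite{SZ}. By Propositions \ref{p:closed} and \ref{p:local}, $L(\Lambda_{0})$ is then not classically free, and no automorphism of $E_{8}$ is strict at level one. In particular $E_{8}$ must be excluded from the level one statement of \cite{F2}, which we have not used.
\end{remark}

\end{document}
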